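# Causal exteriors for the Gödel spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how large a cylinder of the Gödel universe can be if it is to have a complete, stationary, cylindrically symmetric exterior without closed timelike curves. Its size is measured by a parameter $s_0$, and the circles about its axis become timelike when $s>1$. For an empty exterior the limit $s_*\approx0.479$ is the unique root of an elementary equation. This limit cannot be raised by any envelope of perfect fluid, nor by any matter obeying the dominant energy condition with non-negative radial pressure. Under the null or weak energy condition the limit is exactly $s_0=1/2$, the position of the holographic screen. Under the dominant energy condition alone it lies strictly between these two values.

## 1 Introduction

The rotating dust cylinder of van Stockum [1] is surrounded by closed timelike curves (CTC) once it is heavy enough. Bonnor, Santos and MacCallum [2] studied the analogue with $\Lambda<0$, joining a Gödel cylinder to the vacuum solution of Krasiński [3] and Santos [4]. In terms of the parameter $s_0$ defined below, they excluded CTC for $s_0\le(\sqrt2-1)/2$ and examined some special larger radii. Griffiths and Santos [5] made the exterior explicit, and found numerically that CTC set in near $s_0=0.478$. (See [6] for a review.)

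These results concern empty exteriors. Boyda *et al* [7] showed that $s=1/2$ is a preferred holographic screen, and remarked that one might cut the universe off beyond it and attach some causal geometry. Domain walls which remove the CTC of certain Gödel-type solutions are known in supergravity [8]. In three dimensions, Menotti and Seminara [9] and Raeymaekers [10] related CTC to energy conditions. In particular, [10] shows that a Gödel disc in vacuum produces CTC exactly when it extends beyond its screen.

Here we allow matter in the four-dimensional exterior, and optimise over all its distributions and rotation laws. We write NEC, WEC and DEC for the null, weak and dominant energy conditions. With causal exteriors defined as in Section 2, we prove the following.

**(A)** The empty exterior is free of CTC if and only if $s_0\le s_*$, where $s_*$ is the unique root of (15).

**(B)** A causal exterior obeying the NEC exists if and only if $s_0\le1/2$, and the same holds for the WEC. It can be made empty beyond a finite radius if and only if $s_0<1/2$.

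**(C)** A causal exterior made of perfect fluid obeying the NEC, or of matter obeying the DEC with non-negative radial pressure, exists if and only if $s_0\le s_*$.

**(D)** The supremum $s_D$ of the $s_0$ admitting a causal exterior with the DEC satisfies $s_*<s_D<1/2$.

Statement (A) proves what was observed numerically in [5], and the upper bound in (B) is the standard focusing argument. The construction in (B) and statements (C) and (D) are, to our knowledge, new.

## 2 The metrics

We write Einstein's equations as $R_{ab}-\frac12Rg_{ab}+\Lambda g_{ab}=T_{ab}$ and choose the unit of length so that $\Lambda=-1/2$. The interior is
$$ds^2=dr^2+dz^2+4s(1-s)\,d\phi^2-4\sqrt2\,s\,d\phi\,dt-dt^2,\qquad s=\sinh^2(r/2),\tag{1}$$
where $r\le r_0$ and $\phi$ has period $2\pi$. We put $s_0=s(r_0)$.

As in [2], the exterior is $dr^2+W^2dz^2+h$ on $r_0\le r<r_\infty\le\infty$. Here $h$ is a Lorentzian metric in $t,\phi$, and all coefficients depend on $r$ only. The whole metric is $C^1$ and piecewise smooth. We put $D=(-\det h)^{1/2}$ and $G=DW$. Where $g_{\phi\phi}>0$ we can write
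$$ds^2=dr^2+W^2dz^2+X^2(d\phi-\Omega\,dt)^2-N^2dt^2,\qquad N,X,W>0.\tag{2}$$

*An exterior will be called causal if $g_{\phi\phi}>0$ everywhere off the axis and $\int^{r_\infty}N\,dr=\infty$.*

The first condition makes $t$ a time function, and if it fails there is a closed causal circle. The second says that the outgoing null normals of the cylinders $t,r=\text{const}$ are complete, since their affine parameter satisfies $d\lambda=N\,dr$. It prevents one from avoiding CTC merely by terminating the spacetime.

With a prime for $d/dr$, let
$$n=\frac{N'}N,\qquad x=\frac{X'}X,\qquad w=\frac{W'}W,\qquad j=\frac{X\Omega'}{2N}.\tag{3}$$
Use the frame $e_0=(\partial_t+\Omega\partial_\phi)/N$, $e_1=\partial_r$, $e_2=\partial_\phi/X$, $e_3=\partial_z/W$. The non-zero components of $T$ are
$$\begin{aligned}
\varepsilon&=\tfrac12-j^2-X''/X-W''/W-xw,\\
p_r&=-\tfrac12+j^2+nx+nw+xw,\\
p_\phi&=-\tfrac12-3j^2+N''/N+W''/W+nw,\\
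p_z&=-\tfrac12-j^2+N''/N+X''/X+nx,\\
T_{02}&=j'+(2x+w)j.
\end{aligned}\tag{4}$$

It is convenient to absorb the radial pressure into the cosmological constant. We define
$$a=j+\tfrac12(n-x),\quad c=j-\tfrac12(n-x),\quad H=\frac{G'}G=n+x+w,\quad k^2=3(p_r-\Lambda).\tag{5}$$
The quantity $k^2$ may be negative; when it is positive, $k$ is its positive root. Let $S=T-p_rg$, and put
$$S_\pm=S(e_0\pm e_2,e_0\pm e_2),\qquad m=\tfrac12S(e_0+e_2,e_0-e_2),\qquad p=S(e_3,e_3).$$
Then (4) is equivalent to
$$\begin{aligned}
a'&=a(a+c-H)+\tfrac12S_+,& H'&=k^2-H^2-m+\tfrac12p,\\
c'&=-c(a+c+H)-\tfrac12S_-,& w'&=\tfrac13k^2-wH-m-\tfrac12p,
\end{aligned}\tag{6}$$
together with
$$k^2=3ac+\tfrac34(H-w)(H+3w)=H^2+3ac-\tfrac14(3w-H)^2.\tag{7}$$
The equations for $a$ and $c$ govern the turning of the two null directions of $h$. Their three-dimensional counterparts were used in [10]. Differentiating (7) gives
$$\tfrac13(k^2)'=-(H-w)m+wp-\tfrac12aS_-+\tfrac12cS_+.\tag{8}$$

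Finally, $\theta=x+w=\frac12(H+w-a+c)$ satisfies Raychaudhuri's equation
$$(\theta/N)'=-(x^2+w^2+\varepsilon+p_r)/N.\tag{9}$$
Under the NEC this gives $d(\theta/N)/d\lambda\le-\frac12(\theta/N)^2$, so a negative $\theta/N$ diverges at finite $\lambda$. Hence *a causal exterior obeying the NEC has $\theta\ge0$ everywhere.*

## 3 Matching the metrics

The matching conditions require continuity of the metric and of $a,c,H,w$. For $s<1$, the metric (1) gives $w=0$ and
$$\begin{gathered}
H=\frac{1+2s}{2\sqrt{s(1+s)}},\qquad x=\frac{(1-2s)\sqrt{s(1+s)}}{2s(1-s)},\qquad 4ac=2-H^2,\\
a+c=2j=\frac{\sqrt2\,s}{1-s},\qquad a-c=\frac{2s^2+3s-1}{2(1-s)\sqrt{s(1+s)}}.
\end{gathered}\tag{10}$$

We shall also need to attach empty space to an envelope. Suppose therefore that $p_r=0$, $H>0$ and $a+c>0$ at some radius $r_1$, and that $T=0$ beyond it. Then $k^2=3/2$. Put
$$P=\frac{k+H}2,\qquad Q=\frac{k-H}2,\qquad\tau(a,c)=\int_0^1\frac{dy}{a+cy^2},\tag{11}$$
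with $\tau=\infty$ if $a\le0$. In the rest of this section $a,c,P,Q$ and the suffix 1 refer to $r_1$.

The vacuum equations say that $G''=k^2G$, and that $G(3w-H)$ and the matrix $G\hat h^{-1}\hat h'$ are constant, where $\hat h=h/D$. They hold whatever the sign of $g_{\phi\phi}$, and their solution is that of [3, 4]. With $y=e^{-k(r-r_1)}$ we have $G/G_1=(P/y+Qy)/k>0$. Hence
$$\Theta=\int_{r_1}^r\frac{G_1}{G}\,dr$$
increases to the finite limit $\tau(P,Q)$.

It follows that the solution exists for all $r$, and that $e^{-2kr/3}(W^2dz^2+h)$ has a non-degenerate limit. The spacetime is thus asymptotically locally anti-de Sitter, as noted in [5].

It is also geodesically complete. At large $r$ the conserved momenta give $\dot r^2\le1+\text{const}/D$, so $r$ is bounded on bounded parameter intervals. For bounded $r$, the conserved momenta and the norm bound the whole velocity. (Near the axis one uses the fact that $\partial_t$ is timelike.)

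Now consider $F=g_{\phi\phi}/D$, which equals $X/N$ while it is positive. By (6) it satisfies $d^2F/d\Theta^2=-4\kappa^2F$, with $\kappa^2=ac$ and initial slope $-(a-c)F_1$. Therefore
$$\frac F{F_1}=\Big(\cos\kappa\Theta-a\,\frac{\sin\kappa\Theta}\kappa\Big)\Big(\cos\kappa\Theta+c\,\frac{\sin\kappa\Theta}\kappa\Big),\tag{12}$$
where $\kappa$ may be real, zero or imaginary. Since $a+c>0$, there is no zero with $\Theta>0$ if $a\le0$. If $a>0$, the first zero is simple and occurs where $\kappa^{-1}\tan\kappa\Theta=1/a$, that is, at $\Theta=\tau(a,c)$. Define
$$M=\tau(a,c)-\tau(P,Q).\tag{13}$$
*The empty continuation has $g_{\phi\phi}>0$ everywhere if $M\ge0$, and contains CTC if $M<0$.*

The two denominators in (13) are $a(1-y^2)+(a+c)y^2$ and $P(1-y^2)+ky^2$. Hence
$$M>0\qquad\text{if}\quad a<P\ \text{ and }\ a+c\le k.\tag{14}$$

## 4 The various cases

### 4.1 The case of an empty exterior

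Take $r_1=r_0$. If $s_0\le2\sqrt3-3$, then (10) gives $a+c=2j\le k$ and $x>0$. So $a=j+\frac12(n-x)<P$, and $M>0$ by (14).

On $2\sqrt3-3\le s<1$ the function $a+c$ increases. So does
$$a-c=\Big(2s+3-\frac1s\Big)\sqrt{\frac s{1+s}}\;\frac1{2(1-s)},$$
since each factor is positive and increasing. Meanwhile $H$, and therefore $P$, decreases. Thus $M$ is strictly decreasing.

At $s=1/2$ we have $a>P$ and $a+c>k$, so $M<0$. There is therefore exactly one zero $s_*$, and it lies in $(2\sqrt3-3,\frac12)$. Evaluating the integrals, we find that $s_*$ is the root in this interval of
$$\frac1{\sqrt{2-H^2}}\arcsin\frac{(1-s)\sqrt{2-H^2}}{\sqrt2\,s}=\frac1{\sqrt{\frac32-H^2}}\arcsin\sqrt{1-\tfrac23H^2},\qquad H^2=1+\frac1{4s(1+s)}.\tag{15}$$
The two sides are $0.833$ and $0.830$ at $s=0.478$, and $0.829$ and $0.830$ at $s=0.479$. Hence $0.478<s_*<0.479$.

For $s_0\ge1$, the component $g_{\phi\phi}$ is negative just outside the boundary by $C^1$ matching. *Thus the empty exterior contains CTC if and only if $s_0>s_*$*, which is (A).

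This agrees with [5]. It corrects §4.3.1 of the arXiv version of [2], where CTC are reported at $s_0=(\sqrt3-1)/2$. The quantity $\sin(4\pi/3-1/\sqrt3)$ occurring there is negative, so no CTC arise at that radius.

### 4.2 The case of the null and weak energy conditions

If $1/2<s_0<1$, then $\theta=x<0$ on the boundary. By (9) there is no causal exterior obeying the NEC.

Now let $s_0<1/2$, so that the boundary values satisfy $x_0>0$ and $j_0^2<1/2$. Put $u_0=1/x_0$ and $u=u_0+r-r_0$. Surround the cylinder by the sleeve
$$W=1,\qquad X=X_0\frac u{u_0},\qquad j=j_0\frac{u_0^2}{u^2},\qquad n=u\big(\tfrac12-j^2\big),\tag{16}$$
with $N$ and $\Omega$ obtained from (3) by quadrature. The matching is $C^1$, because $p_r=0$ in the dust gives $n_0x_0+j_0^2=1/2$. Since $n'=\frac12+3j^2$, equations (4) yield $T_{02}=0$ and
$$\varepsilon=\tfrac12-j^2>0,\qquad p_r=0,\qquad p_\phi=n^2,\qquad p_z=n^2+j^2+\tfrac12.\tag{17}$$
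The density is positive and no pressure is negative, so the weak and strong energy conditions hold.

Because $p_r=0$, empty space can be attached at any radius. We do so at $u=(4/3)^{1/4}u_0$. There $j^2=\frac34j_0^2<\frac38$, so $a+c<k$. Also $a<\frac12(k+n+x)=P$, since $x>0$. By (14) the continuation has no CTC.

*Every Gödel cylinder with $s_0<1/2$ is therefore the core of a stably causal, geodesically complete spacetime which obeys the weak and strong energy conditions and is empty beyond a finite radius.*

If $s_0=1/2$, then (9) and $\theta\ge0$ force $x=w=0$ throughout. No region can be empty, because (6) would give $w'=1/2$ there. A causal exterior obeying the WEC still exists: take $X,W,j$ constant and $N''=2N$, so that the only non-zero stress is $p_z=1$. This proves (B).

The bound $1/2$ needs little symmetry, as Penrose's argument [11] shows. Let a smooth, causally simple spacetime obey the NEC. Suppose it is a product $\mathbb R\times\Sigma$ along timelike curves, with $\Sigma$ connected and non-compact. Suppose also that it contains the region $r<r_0$ of (1), with $z$ made periodic and $s_0>1/2$.

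Take a solid torus $K=\{t=0,\ s\le s_1\}$ with $1/2<s_1<\min(s_0,1)$. The outgoing null normals of its boundary converge. If they were complete, $\partial J^+(K)$ would be a compact achronal hypersurface without boundary. Its projection would be open and compact in $\Sigma$, which is impossible. The spacetime is therefore null incomplete.

### 4.3 The case of fluids and of matter without radial tension

We assume only that *the tensor $S=T-p_rg$ obeys the DEC*. This covers both classes in (C):

- For a perfect fluid obeying the NEC, $S$ is the stress tensor of dust of non-negative density, whatever the equation of state or rotation law.
- If $T$ obeys the DEC and $p_r\ge0$, then $S$ is a sum of two tensors obeying the DEC.

The assumption implies the NEC, so by §4.1 and §4.2 it suffices to exclude $s_*<s_0\le1/2$. Suppose that a causal exterior exists for such an $s_0$.

We shall follow $M$ through the matter, using the local values of $a,c,H,k$ in (13), and setting $M=-\infty$ where $k^2\le0$.

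#### 4.3.1 Preliminary inequalities

Put $\sigma=\sqrt{S_+S_-}$. Apply the DEC to the null vectors $e_0\pm e_2$ and $v\pm e_3$, where $v=e_0\cosh\chi+e_2\sinh\chi$. Taking the infimum over $\chi$ gives
$$S_\pm\ge0,\qquad m\ge0,\qquad|p|\le m+\tfrac12\sigma.\tag{18}$$
Define
$$L_1=\tfrac98a-\tfrac12c,\quad R_1=(a+c)(\tfrac98a+\tfrac12c),\qquad L_2=a-\tfrac23c,\quad R_2=(a+c)(a+\tfrac23c).$$
From (6), (18) and the inequality of the means,
$$L_i'+HL_i\ge R_i+\tfrac34\sigma,\qquad H'+H^2\le k^2+\tfrac14\sigma,\qquad3w'+3wH\le k^2+\tfrac34\sigma.$$
Consequently
$$[G(L_1-H)]'\ge G(R_1-k^2),\qquad[G(L_1-3w)]'\ge G(R_1-k^2).\tag{19}$$
Also, for $L_i>0$, the ratios $Y_i=H/L_i$ satisfy
$$L_iY_i'\le k^2-Y_iR_i\qquad\text{whenever }Y_i\ge\tfrac13.\tag{20}$$

By (6), $a$ remains positive once it is positive, and $c/a$ decreases whenever it is positive. This applies inside the dust as well. At $s=0.478$, equation (10) gives $a\approx1.155$, $c\approx0.140$ and $H\approx1.164$, so $c<a/8$ and $H<L_1$. As $s$ grows, $H$ decreases and $L_1=[5(a+c)+13(a-c)]/16$ increases.

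Using also $\theta\ge0$, we see that
$$a>0,\qquad c\le\tfrac18a,\qquad H+w\ge a-c\tag{21}$$
throughout the exterior. At $r_0$ we have in addition $M<0$ and
$$H<L_1,\qquad3w<L_1.\tag{22}$$

In the remainder of this subsection, and in the next two, we assume (21) and (22). The algebraic inequalities are homogeneous, so in checking them we put $a=1$. Then
$$c\ge-\tfrac32,\qquad H\ge\tfrac58-\tfrac56c\ge\tfrac12L_2>0,\qquad w\ge-\tfrac18-\tfrac12c.\tag{23}$$
In particular, $c,H,w$ and $n$ are bounded by fixed multiples of $a$.

By (7), $k^2\le L_1^2+3c=\frac14(c+\frac34)(c+\frac{27}4)$. So $k^2>0$ implies $c>-3/4$, and $\tau(a,c)$ is then bounded. Since $\tau(P,Q)\to\infty$ as $k\to0$, the function $M$ is continuous with values in $[-\infty,\infty)$.

If $k^2>0$ and $M\le0$, then (14) gives either $k\le1+c$ or $H\le2-k$. In the second case (7) gives $k^2\le(2-k)^2+3c$. Thus
$$k\le\max\big(1+c,\ 1+\tfrac34c\big).\tag{24}$$

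We claim that
$$k^2<R_1\qquad\text{if }M\le0\ \text{ or }\ H<L_2.\tag{25}$$
There are three possibilities.

- If $H<L_2$, then $k^2\le L_2^2+3c=R_1-(\frac18-\frac c{24}+\frac{c^2}{18})<R_1$.
- If $c\le-\frac12$, then $k^2\le L_1^2+3c=R_1+\frac9{64}+\frac c4-\frac{c^2}4<R_1$.
- If $M\le0$ and $-\frac12<c\le\frac18$, then $R_1>0$, so we may suppose $k^2>0$. Now (24) applies, and both $(1+c)^2$ and $(1+\frac34c)^2$ are less than $R_1$.

#### 4.3.2 The sub-case $H<L_2$

Here $Y=Y_2$ lies in $[\frac12,1)$ by (23). Using (7) and $c\le1/8$,
$$\begin{aligned}
k^2-YR_2&\le Y^2L_2^2+3c-YR_2\\
&=(1-Y)\big[c(3+\tfrac43Y)-Y\big]-\tfrac23Y(1-\tfrac23Y)c^2\le-\tfrac1{24}(1-Y).
\end{aligned}$$
Since $L_2\le2a$, inequality (20) gives
$$(1-Y_2)'\ge\tfrac1{48}\,a\,(1-Y_2).\tag{26}$$
In particular, the inequality $H<L_2$ persists.

#### 4.3.3 The sub-case $H\ge L_2$

We show that $M/G$ cannot increase while $M\le0$. Suppose first that $k^2>0$, and let
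$$A=\int_0^1\frac{dy}{(a+cy^2)^2},\qquad C=\int_0^1\frac{y^2\,dy}{(a+cy^2)^2}.$$
Let $A_0,C_0$ be the same integrals with $P,Q$ in place of $a,c$. Then
$$aA+cC=\tau(a,c),\qquad(a+c)(aA-cC)=1,$$
and likewise for $P,Q$. Put
$$\mu=\frac{3(A_0+C_0)}{4k},\qquad\eta=\frac{A_0-C_0}{4\mu},\qquad\alpha=\frac A\mu-c,\qquad\beta=a-\frac C\mu.$$
Note that $0<\eta<k/3$. Differentiating (13) by means of (6), (8) and these identities gives
$$M'=HM-\mu\Big[\tfrac12\alpha S_++\tfrac12\beta S_-+(2\eta+H-w)m-(\eta+w)p\Big].\tag{27}$$
By (18), the bracket is non-negative provided that
$$2w\le H,\qquad\alpha\ge(\eta+w)^2,\qquad\beta\ge\tfrac14.\tag{28}$$
Indeed, the first condition gives $|\eta+w|\le2\eta+H-w$. The other two give $\frac12(\alpha S_++\beta S_-)\ge\frac12|\eta+w|\sigma$. We now verify (28), with $a=1$.

*The bound on $w$.* From $L_2\le H<L_1$ we get $c>-3/4$. Using (21) and (22),
$$-\tfrac15<-\tfrac3{17}\le\frac{1-c}{L_1}-1\le\frac wH\le\frac{L_1}{3L_2}\le\tfrac{17}{44}<\tfrac25.$$
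Hence $2w<H$. Also $(H-w)(H+3w)\ge8w^2$, because $H^2+2Hw-11w^2$ is concave in $w$ and is positive at $w=-H/5$ and $w=2H/5$.

*The bound on $\alpha$.* We have
$$1=k(PA_0-QC_0)\ge\tfrac12kH(A_0+C_0)=\tfrac23Hk^2\mu.$$
Jensen's inequality gives $A\ge(1+c/3)^{-2}$, so $AH\ge\frac{11}{12}(\frac{24}{25})^2>\frac56$. Therefore, by (7),
$$\alpha\ge\tfrac59k^2-c=\tfrac29k^2+\tfrac14(H-w)(H+3w)\ge2\eta^2+2w^2\ge(\eta+w)^2.$$

*The bound on $\beta$.* Replacing $y^2$ by $y$ in the numerator of $C$ gives $C\le1/[2(1+c)]$. Since $P+Qy^2\le\max(P,k)$, we also have $1/\mu\le k\max(P,k)^2$. Thus
$$\frac C\mu\le\frac{k\max(P,k)^2}{2(1+c)}.$$
If $c\ge0$, then (22) and (24) give $k\le1+c$ and $\max(P,k)\le9/8$. So $C/\mu\le81/128<3/4$.

If $c<0$, they give $\max(P,k)\le17/16$. Moreover $k\le\frac54(1+c)$. For $c\ge-\frac12$ this follows from (24), and for $c\le-\frac12$ it follows from
$$\tfrac{25}{16}(1+c)^2-(L_1^2+3c)=\tfrac1{64}(2c+1)(42c+19)\ge0.$$
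So $C/\mu\le\frac58(\frac{17}{16})^2<\frac34$. In both cases $\beta\ge1/4$.

This proves (28), and hence $(M/G)'\le0$ wherever $-\infty<M\le0$. By continuity, $M$ cannot return to finite values from $-\infty$. Thus $M/G$ is non-increasing in this sub-case.

#### 4.3.4 Completion of the proof

Call a radius *good* if (22) holds there and either $M<0$ or $H<L_2$. This is an open condition, and $r_0$ is good. Suppose that $r_2$ is the first radius which is not good.

By (25) and (19), the inequalities (22) still hold at $r_2$. If $H<L_2$ at some smaller radius, then it holds at $r_2$ by (26). Otherwise $M/G$ is non-increasing on $[r_0,r_2)$ by §4.3.3, so $M(r_2)<0$. In either event $r_2$ is good. Hence every radius is good.

Next, $\int^{r_\infty}a\,dr=\infty$. For otherwise $N$ would be bounded, since $|n|\le\text{const}\cdot a$, and completeness would require $r_\infty=\infty$. But $a'\ge-\text{const}\cdot a^2$, so $1/a$ grows at most linearly, and the integral diverges after all.

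If $H<L_2$ anywhere, (26) now makes $1-Y_2$ unbounded. This contradicts $Y_2\ge1/2$.

So $H\ge L_2$ everywhere. Then $c\ge-3a/4$, and $M\le-\delta G$ for some constant $\delta>0$. From (6), $(aG)'\ge\frac14a\,(aG)$, so $aM\to-\infty$. Where $k^2>0$ we have
$$-M\le\tau(P,Q)\le\frac1{\min(P,k)},\qquad P\ge\tfrac{11}{24}a.$$
It follows that $\limsup k^2/a^2\le0$ as $r\to r_\infty$.

On the other hand $Y_1\ge44/51$, $R_1\ge3a^2/16$ and $L_1\le3a/2$. So (20) gives $Y_1'\le-a/10$ for all $r$ near $r_\infty$, which drives $Y_1$ to $-\infty$. This is again a contradiction.

*If $T-p_rg$ obeys the DEC, there is no causal exterior for $s_0>s_*$.* Since the empty exterior serves for $s_0\le s_*$, this proves (C).

### 4.4 The case of the dominant energy condition

We now assume that $T$ itself obeys the DEC, and allow $p_r<0$.

#### 4.4.1 The upper bound

Every component of $T$ is bounded by $\varepsilon$. So $U=(a,c,H,w)$ satisfies $U'=V(U)+O(\varepsilon)$, where $V$ is the polynomial right-hand side of (6) in vacuum.

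Let $\bar U$ be the vacuum solution for $s_0=1/2$. Initially it has $\theta=0$ and $w'=1/2$, so by (9) it has $\theta<0$ immediately afterwards. We compare a causal exterior with $\bar U$ on a fixed short interval of $r-r_0$, for as long as $|U-\bar U|\le1$. The exterior cannot end there, because $N$ stays bounded.

The pressure $p_r$ is a polynomial in $U$ which vanishes on $\bar U$. Hence
$$\varepsilon\le(\varepsilon+p_r)+\text{const}\cdot|U-\bar U|.$$
Also, (9) and $\theta\ge0$ give $\int(\varepsilon+p_r)\,dr\le\text{const}\cdot\theta(r_0)$.

By Gronwall's inequality, $|U-\bar U|$ is at most a constant times the sum of its initial value and $\theta(r_0)$. Both tend to zero as $s_0\to1/2$. For $s_0$ close enough to $1/2$ we therefore reach $\theta<0$, which is impossible. Thus $s_D<1/2$.

#### 4.4.2 The lower bound

Rescale lengths so that $k=1$ in vacuum. For $s_0=s_*$ the empty exterior has $M\equiv0$, by (27). As $r\to\infty$ we have $H\to1$, $w\to1/3$ and $ac\to0$. Since $0<c\le a/8$ and $M=0$, the solution tends to the fixed point
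$$U_\infty:\qquad a=H=1,\quad c=0,\quad w=\tfrac13.$$

We construct a layer obeying the DEC which carries $U_\infty$ to vacuum data with $M>0$. Any choice of $S_\pm,m,p$ defines a metric through (6) and (3). Write $\xi=-p_r=(1-k^2)/3$. To first order in sources of size $\delta$, equations (8) and (27) near $U_\infty$ become
$$\xi'=\tfrac12S_-+\tfrac23m-\tfrac13p,\qquad M'=M-\tfrac12S_+-\tfrac13S_--m+\tfrac12p.\tag{29}$$
The layer has three parts. Sources not mentioned are zero.

1. Over unit length take $S_-=2\delta$. To first order this ends with $\xi=\delta$ and $M=-\text{const}\cdot\delta$.
2. Over a length $\ell$ take $S_-=\frac{14}3\xi$, $S_+=\frac67\xi$, $m=-\xi$ and $p=2\xi$. Then (29) gives $\xi'=\xi$ and $(M/\xi)'=1/63$.
3. Let $f$ be the value of $\xi$ now reached. Take $S_-=f$, $S_+=144f$ and $p=6f$. Then $\xi'=-\frac32f$ to first order, and we stop when $\xi=0$.

Throughout, $\xi\ge0$. In parts 1 and 3 the tensor $S$ obeys the DEC, and hence so does $T=S-\xi g$. In part 2 the tensor $T$ has, in its rest frame, density $\xi$ and principal pressures $(-\xi,\xi,\xi)$. It too obeys the DEC.

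To first order the final value of $M$ is $f(e^{2/3}\ell/63-\text{const})$, with a constant independent of $\ell$. Choose $\ell$ large and then $\delta$ small. The exact solution then ends with $p_r=0$ and $M>0$.

By continuous dependence, the same is true for all vacuum data sufficiently near $U_\infty$. For $s_0$ slightly above $s_*$, the empty exterior reaches such data at a finite radius while $g_{\phi\phi}$ is still positive. Insert the layer there and continue with empty space. By Section 3 the result is a causal exterior.

*Hence $s_*<s_D<1/2$*, which is (D). In particular, the condition on the radial pressure in (C) cannot be dropped.

## 5 Conclusion

The largest Gödel cylinder with a causal exterior depends on the matter allowed outside it. For perfect fluids, and for matter obeying the DEC without radial tension, nothing does better than empty space, and the limit is the root $s_*$ of (15). The WEC allows every radius up to the holographic screen, by means of the explicit sleeve (16). The NEC allows nothing beyond the screen, so the continuation contemplated in [7] must violate the NEC or fail to be a causal exterior in our sense.

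In three dimensions the vacuum threshold and the screen coincide [10]. In four dimensions they differ, and the limit for the DEC lies strictly between them. We have not determined its exact value. Apart from the focusing argument at the end of §4.2, our upper bounds are proved for stationary exteriors of the form (2).
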